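\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\title[Non-scattering solutions by evolution in the radius]{Global, non-scattering solutions to the quintic wave equation on $\mathbb{R}^{1+3}$ by evolution in the radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short, elementary proof of Pillai's theorem that the radial, focusing quintic wave equation on $\R^{1+3}$ has solutions which split, for large time, into a soliton with a prescribed length scale $\lambda(t)$, a free wave, and a decaying remainder. We impose $u(t,0)=\lambda(t)^{-1/2}$ and solve the equation with the radius as the evolution variable. The problem is then of Volterra type, and two pointwise estimates along characteristics replace both the matched asymptotic expansion and the spectral theory. No smallness condition on $\lambda$ is needed: it suffices that $t\lambda'/\lambda$ is bounded and that $\lambda(t)=O(t^{\alpha})$ for some $\alpha<1$. In particular, every power $t^{\mu}$ with $\mu<1$ occurs. The solutions are smooth on all of $\R^{1+3}$.
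\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns radial solutions of the focusing, energy critical wave equation in three space dimensions,
\begin{equation}\label{slw}
-\partial_t^2u+\partial_r^2u+\frac2r\partial_ru+u^5=0 .
\end{equation}
Its conserved energy is
$$E_{SLW}(u,\partial_tu)=E(u,\partial_tu)-\frac16\int_0^\infty u^6\,r^2dr,\qquad
E(f,g)=\frac12\int_0^\infty\left((\partial_rf)^2+g^2\right)r^2dr ,$$
where $E$ is the energy of the free wave equation
\begin{equation}\label{free}
-\partial_t^2v+\partial_r^2v+\frac2r\partial_rv=0 .
\end{equation}
By a finite energy solution of \eqref{slw} we mean one in the class of the usual local theory (see \cite{km}). That is, $(u,\partial_tu)$ is continuous in time with values in $\dot H^1(\R^3)\times L^2(\R^3)$, and $u\in L^5_{t,loc}L^{10}_x$. The Aubin--Talenti solitons are the static solutions
\begin{equation}\label{qdef}
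Q_\lambda(r)=\frac1{\sqrt\lambda}\left(1+\frac{r^2}{3\lambda^2}\right)^{-1/2}=\left(\frac{3\lambda}{3\lambda^2+r^2}\right)^{1/2},\qquad\lambda>0 .
\end{equation}

Duyckaerts, Kenig, and Merle \cite{dkm} proved that a radial solution which exists for all positive time is asymptotically a free wave plus finitely many decoupled solitons $\pm Q_{\lambda_j(t)}$, with $\lambda_j(t)/t\to0$. This raises the question of which length scales occur. Donninger and Krieger \cite{dk} obtained $\lambda(t)=t^{\mu}$ for small $|\mu|$.

Pillai \cite{pillai} obtained every $\lambda$ in the following class $\Lambda$. Its elements are the positive functions $\lambda\in C^\infty((50,\infty))$ such that, for some $T_\lambda>50$ and $C_l,C_u,C_k\ge0$,
\begin{equation}\label{symb}
-\frac{C_l}{t}\le\frac{\lambda'(t)}{\lambda(t)}\le\frac{C_u}{t},\qquad
\frac{|\lambda^{(k)}(t)|}{\lambda(t)}\le\frac{C_k}{t^k},\qquad k\ge2,\quad t\ge T_\lambda .
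\end{equation}
The constants are required to satisfy
\begin{equation}\label{small}
C_l+\frac{163}{2352}C_u<\frac1{588},
\end{equation}
as well as two further smallness conditions on $C_l,C_u,C_2$. Those two conditions involve the spectral theory of the linearized operator, and we will not need them.

\begin{theorem}[Pillai {\cite[Theorem 1.1]{pillai}}]\label{pillaithm}
Let $\lambda\in\Lambda$. Then, for some $T_0>0$, equation \eqref{slw} has a finite energy solution on $t>T_0$ of the form
$$u(t,r)=Q_{\lambda(t)}(r)+v_{rad}(t,r)+u_e(t,r),$$
in which $v_{rad}$ solves \eqref{free}, $E(v_{rad},\partial_tv_{rad})<\infty$, and
$$E\left(u_e,\partial_t(Q_{\lambda(t)}+u_e)\right)\le\frac Ct\Big(\sup_{x\in[T_\lambda,t]}\sqrt{\lambda(x)}\Big)^2 .$$
\end{theorem}

The proof in \cite{pillai} builds an approximate solution by matching expansions for small and large $r$ to third order, and adds several further corrections. It then completes this to an exact solution using the distorted Fourier transform and the transference identity of \cite{kst}. We give a proof which uses only d'Alembert's formula, Gronwall's inequality, and the contraction mapping principle. It yields the following more general statement.

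\begin{theorem}\label{mainthm}
Let $0<\alpha<1$, $M\ge1$, and $T_\lambda>0$. Let $\lambda\in C^\infty([T_\lambda,\infty))$ be positive, with
\begin{equation}\label{hyp}
|\lambda'(t)|\le\frac{M\lambda(t)}{t},\qquad\lambda(t)\le Mt^\alpha,\qquad t\ge T_\lambda .
\end{equation}
Then there exist $T_0\ge T_\lambda$ and smooth, radial, finite energy solutions $u$ of \eqref{slw} and $v_{rad}$ of \eqref{free}, defined on all of $\R^{1+3}$, with the following properties. For $t\ge T_0$ we have $u(t,0)=\lambda(t)^{-1/2}$, and $u_e:=u-Q_{\lambda(t)}-v_{rad}$ satisfies
\begin{equation}\label{mainest}
E\left(u_e,\partial_t(Q_{\lambda(t)}+u_e)\right)\le C\left(\int_t^\infty\frac{\lambda(s)}{s^2}\,ds+\frac1{t^{5(1-\alpha)}}\right).
\end{equation}
The constant $C$ depends only on $\alpha$ and $M$.
\end{theorem}

\noindent\emph{Remark 1}. For $\lambda\in\Lambda$, the right-hand side of \eqref{mainest}, with $\alpha=\frac12$, is at most a constant multiple of $\lambda(t)/t$. Thus Theorem \ref{pillaithm} holds even without the supremum. The deduction is given at the end of Section \ref{decompsection}.

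\medskip\noindent\emph{Remark 2}. Theorem \ref{mainthm} applies to $\lambda(t)=t^\mu$ for every real $\mu<1$. This gives infinite time blow-up at every power rate. It also gives relaxation at every power rate compatible with the restriction $\lambda(t)/t\to0$ of \cite{dkm}.

\medskip\noindent\emph{Remark 3}. Large oscillations are allowed. For example, one can take $\lambda(t)=t^{a\sin(\log\log t)}$ for any $0<a<1$. No bound on the second or higher derivatives of $\lambda$ is used.

\medskip\noindent\emph{Remark 4}. Beyond Theorem \ref{pillaithm}, the work \cite{pillai} gives a detailed expansion of its solutions, and expresses the Cauchy data of $v_{rad}$ in terms of that expansion. Here $v_{rad}$ is instead read off from $u$ by the limit \eqref{gdef}. We do not claim that the two constructions produce the same solution.

\medskip
Finite time blow-up solutions of \eqref{slw} with prescribed length scales were constructed in \cite{kst}, \cite{ks}, and \cite{dhks}. Kadar \cite{kadar} recently revisited that problem, correcting approximate solutions of arbitrarily high order by energy estimates. Like \cite{dk} and \cite{pillai}, these works first build an approximate solution and then evolve the error in time.

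The tools used here are classical. Exchanging the roles of space and time is a standard device in the control of one-dimensional waves. See Zuazua \cite{zuazua}, and also Sara\c c and Zuazua \cite{sz}, where the goal is to make a solution follow a given trace at one endpoint. Weighted pointwise estimates for semilinear waves in three dimensions go back to John \cite{john}. The function $G$ in \eqref{gdef} is, up to normalization, Friedlander's radiation field \cite{friedlander}. Radiation fields were applied to \eqref{slw} by Duyckaerts, Kenig, and Merle \cite{dkm2}, and Shen \cite{shen} uses them to estimate the length scale of a radial solution. We are not aware of an earlier construction of solutions near $Q_\lambda$ from data on the axis $r=0$.

\section{Notation}

Fix $\alpha,M,T_\lambda,\lambda$ as in Theorem \ref{mainthm}. Constants denoted by $C$ depend only on $\alpha$ and $M$, and $A\approx B$ means $C^{-1}A\le B\le CA$. The parameter $T\ge\max\{1,T_\lambda\}$ will be taken large in terms of $\alpha$ and $M$, and we set $T_0=2T$.

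Let $\jb t$ be the convolution of the convex function $\max\{|t|,T\}$ with a smooth, even probability density supported in $[-T,T]$. Then $\jb t$ is smooth, and
$$\jb t\ge\max\{|t|,T\},\qquad\Big|\frac d{dt}\jb t\Big|\le1,\qquad\jb t=|t|\ \text{ for }|t|\ge T_0 .$$
We replace $\lambda(t)$ by $\lambda(\jb t)$, which changes nothing for $t\ge T_0$. From now on, $\lambda$ is smooth and positive on $\R$, and
\begin{equation}\label{hyp2}
|\lambda'(t)|\le\frac{M\lambda(t)}{\jb t},\qquad\lambda(t)\le M\jb t^\alpha,\qquad t\in\R .
\end{equation}
Our estimates are expressed in terms of the weight
$$n(t)=\frac{\sqrt{\lambda(t)}}{\jb t}+\jb t^{-\gamma},\qquad\gamma=3-\frac{5\alpha}2>\frac12 .$$
Since $-\gamma=(\frac\alpha2-1)+(2\alpha-2)$, we have
\begin{equation}\label{nbound}
\jb t^{-\gamma}\le T^{2\alpha-2}\jb t^{\frac\alpha2-1},\qquad n(t)\le C\jb t^{\frac\alpha2-1}.
\end{equation}
In particular, $n\in L^2(\R)$. Integrating the first bound in \eqref{hyp2} gives
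\begin{equation}\label{slow}
\tfrac12\jb t\le\jb s\le\tfrac32\jb t,\qquad\lambda(s)\approx\lambda(t),\qquad n(s)\approx n(t),\qquad\text{if }|s-t|\le\tfrac12\jb t .
\end{equation}

Let $W(t,r)=rQ_{\lambda(t)}(r)$. From \eqref{qdef} we get $|\lambda\partial_\lambda Q_\lambda|\le\frac12Q_\lambda$. Together with \eqref{hyp2}, this gives the last of the following relations, and the others are direct computations:
\begin{equation}\label{wfacts}
0\le W\le\sqrt{3\lambda},\qquad\partial_rW=\lambda Q_\lambda^3,\qquad\partial_r^2W=-rQ_\lambda^5,\qquad|\partial_t\partial_rW|\le\frac{5M}{2\jb t}\lambda Q_\lambda^3 .
\end{equation}
We will also use
\begin{equation}\label{qints}
\int_0^\infty\lambda Q_\lambda^3\,dr=\sqrt{3\lambda},\qquad\int_0^\infty rQ_\lambda^4\,dr=\frac32 .
\end{equation}

We call a point $(t,r)\in\R\times[0,\infty)$ \emph{inner} if $r\le\frac12\jb t$, and \emph{outer} if $r\ge\frac12\jb t$. At an outer point, $\jb{t\pm r}\le3r$ and $\lambda(t)\le Cr^\alpha$. Hence
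\begin{equation}\label{wouter}
0\le\partial_rW(t,r)\le\frac{C\lambda(t)^{5/2}}{r^3}\le Cr^{-\gamma}\le Cn(t\pm r)\qquad\text{at outer points.}
\end{equation}
Along a characteristic $\rho\mapsto(s\mp\rho,\rho)$, the quantity $\rho-\frac12\jb{s\mp\rho}$ has derivative at least $\frac12$. So each characteristic starts in the inner region, crosses the curve $r=\frac12\jb t$ exactly once, and is outer from then on.

The triangle with apex $(t,r)$ and base on the axis is
$$\Delta(t,r)=\{(s,\rho):0\le\rho\le r-|s-t|\}.$$
A \emph{trapezoid} is a set $D=\Delta(t_0,r_0)\cap\{r\le R\}$ with $0<R\le r_0$. It is compact, and it contains $\Delta(t,r)$ whenever it contains $(t,r)$.

Finally, if $f(t,r)$ is smooth and even in $r$, then $f(t,|x|)$ is smooth on $\R^{1+3}$. Indeed, $r^{-1}\partial_r$ preserves this class of functions, and $\partial_{x_i}=x_i\,r^{-1}\partial_r$ on radial functions.

\section{Summary of the Proof}

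For $w=ru$, equation \eqref{slw} is a one-dimensional wave equation, which is hyperbolic in the direction of $r$ as well as that of $t$. Since $Q_\lambda(0)=\lambda^{-1/2}$, we prescribe the length scale by solving
\begin{equation}\label{side}
\partial_r^2w-\partial_t^2w=-ru^5=-\frac{w^5}{r^4},\qquad w(t,0)=0,\qquad\partial_rw(t,0)=\lambda(t)^{-1/2},\qquad t\in\R .
\end{equation}
In the evolution in $t$, one has to deal with the negative eigenvalue and the zero resonance of the linearized operator. In the evolution in $r$, the potential $5Q_\lambda^4$ enters only through $\int_0^\infty rQ_\lambda^4\,dr$. By \eqref{qints}, this integral is finite and independent of $\lambda$, so the potential costs only a constant factor in Gronwall's inequality.

We estimate the characteristic derivatives
\begin{equation}\label{pqdef}
q_\pm=(\partial_r\pm\partial_t)w,\qquad p_\pm=q_\pm-\partial_rW .
\end{equation}
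Here the soliton is subtracted only from the $r$ derivative. This matches the form of the energy in \eqref{mainest}. It also makes the error of the soliton appear as $\partial_t\partial_rW$, which is integrable in $r$, instead of $\partial_t^2W$, which in general is not. For this reason no correction to the soliton is needed.

The main estimate is $|p_\pm(t,r)|\le Cn(t\pm r)$. At inner points it follows from Gronwall's inequality (Section \ref{smallrsection}). At outer points the whole nonlinearity is perturbative (Section \ref{largersection}). These bounds give a global solution of \eqref{side} (Section \ref{existsection}). The limit of $q_-$ along outgoing rays defines $v_{rad}$ (Section \ref{radsection}). The remainder is then bounded pointwise by $Cn(t+r)$, and \eqref{mainest} follows by integration (Section \ref{decompsection}).

\section{A Priori Estimates}

\subsection{The integral equation}
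D'Alembert's formula, with $t$ and $r$ exchanged, suggests writing \eqref{side} as
\begin{equation}\label{inteq}
u=u_0-S(u^5),\qquad u_0(t,r)=\frac12\int_{-1}^1\lambda(t+r\sigma)^{-1/2}\,d\sigma ,
\end{equation}
where
\begin{equation}\label{sdef}
Sh(t,r)=\frac1{2r}\iint_{\Delta(t,r)}\rho\,h(s,\rho)\,ds\,d\rho=\frac{r^2}2\iint_{\Delta(0,1)}\theta\,h(t+r\sigma,r\theta)\,d\sigma\,d\theta .
\end{equation}
A \emph{solution on a trapezoid} $D$ is a continuous function $u:D\to\R$ satisfying \eqref{inteq}.

\begin{lemma}\label{smoothlemma}
If $u$ is a solution on a trapezoid, then its even extension in $r$ is smooth, and $w=ru$ satisfies \eqref{side}.
\end{lemma}

\begin{proof}
For continuous $h$ and $r>0$, the first formula in \eqref{sdef} gives
\begin{equation}\label{dsh}
(\partial_r\pm\partial_t)(rSh)(t,r)=\int_0^r\rho\,h(t\pm(r-\rho),\rho)\,d\rho .
\end{equation}
Therefore
$$(\partial_r\pm\partial_t)Sh(t,r)=r\int_0^1\theta\,h(t\pm r(1-\theta),r\theta)\,d\theta-\frac r2\iint_{\Delta(0,1)}\theta\,h(t+r\sigma,r\theta)\,d\sigma\,d\theta .$$
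If $h$ and $Sh$ are extended evenly in $r$, this identity persists for $r<0$ by symmetry, and for $r=0$ by continuity. Its right-hand side is $C^k$ when $h$ is $C^k$. So $S$ maps even $C^k$ functions to even $C^{k+1}$ functions. Since $u_0$ is smooth and even, $u$ is smooth by induction.

Applying $\partial_r\mp\partial_t$ to \eqref{dsh} gives $(\partial_r^2-\partial_t^2)(rSh)=rh$. The function $ru_0=\frac12\int_{t-r}^{t+r}\lambda(s)^{-1/2}ds$ is annihilated by $\partial_r^2-\partial_t^2$. Finally, $u(t,0)=u_0(t,0)=\lambda(t)^{-1/2}$. This proves \eqref{side}.
\end{proof}

For such a solution, \eqref{side}, \eqref{pqdef}, and \eqref{wfacts} give the transport equations
\begin{align}
(\partial_r\mp\partial_t)q_\pm&=-\frac{w^5}{r^4},\label{qeqn}\\
(\partial_r\mp\partial_t)p_\pm&=-r\left(u^5-Q_{\lambda(t)}^5\right)\pm\partial_t\partial_rW,\qquad p_\pm(t,0)=0 .\label{peqn}
\end{align}
Also, $p_++p_-=2\partial_r(w-W)$, so that
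\begin{equation}\label{ufromp}
u(t,r)-Q_{\lambda(t)}(r)=\frac1{2r}\int_0^r(p_++p_-)(t,\rho)\,d\rho .
\end{equation}

\subsection{Small $r$ estimate}\label{smallrsection}

\begin{lemma}\label{innerlemma}
Let $T$ be sufficiently large, and let $u$ be a solution on a trapezoid $D$. Then, at every inner point of $D$,
$$|p_\pm(t,r)|+|u(t,r)-Q_{\lambda(t)}(r)|\le C\frac{\sqrt{\lambda(t)}}{\jb t}.$$
\end{lemma}

\begin{proof}
Fix an inner point $(t_0,r_0)\in D$, and write $\tau=\jb{t_0}$, $\lambda_0=\lambda(t_0)$. For $0\le r\le r_0$, let
$$Y(r)=\max\left\{|p_+(s,\rho)|,\ |p_-(s,\rho)|\ :\ (s,\rho)\in\Delta(t_0,r_0),\ \rho\le r\right\}.$$
The function $Y$ is continuous and nondecreasing, and $Y(0)=0$. Let $(s,\rho)\in\Delta(t_0,r_0)$. By \eqref{ufromp},
\begin{equation}\label{uminusq}
|u(s,\rho)-Q_{\lambda(s)}(\rho)|\le Y(\rho).
\end{equation}
Since $|s-t_0|\le r_0\le\frac\tau2$, \eqref{slow} gives $\jb s\approx\tau$, $\lambda(s)\approx\lambda_0$, and hence $Q_{\lambda(s)}\approx Q_{\lambda_0}$. By \eqref{uminusq} and \eqref{wfacts}, the right-hand side of \eqref{peqn} at $(s,\rho)$ is therefore bounded in absolute value by
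$$C\rho\left(Q_{\lambda_0}(\rho)^4+Y(\rho)^4\right)Y(\rho)+\frac C\tau\lambda_0Q_{\lambda_0}(\rho)^3 .$$
The two characteristics joining a point of $\Delta(t_0,r_0)$ to the axis stay in $\Delta(t_0,r_0)$. Integrating \eqref{peqn} along them, and using \eqref{qints}, we get
\begin{equation}\label{gron}
Y(r)\le\frac{C\sqrt{\lambda_0}}\tau+C\int_0^r\rho\left(Q_{\lambda_0}(\rho)^4+Y(\rho)^4\right)Y(\rho)\,d\rho,\qquad0\le r\le r_0 .
\end{equation}

Suppose that $Y(r)\le\tau^{-1/2}$ for some $r\le r_0$. Then $\int_0^r\rho\,(Q_{\lambda_0}^4+Y^4)\,d\rho\le\frac32+\frac18$. Applying Gronwall's inequality to \eqref{gron}, and then \eqref{hyp2}, we obtain
$$Y(r)\le\frac{C\sqrt{\lambda_0}}\tau\le CT^{\frac{\alpha-1}2}\tau^{-1/2}.$$
For large $T$, the last expression is at most $\frac12\tau^{-1/2}$. By continuity, $Y$ never reaches $\tau^{-1/2}$, and so $Y(r_0)\le C\sqrt{\lambda_0}/\tau$. Together with \eqref{uminusq}, this proves the lemma.
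\end{proof}

\subsection{Large $r$ estimate}\label{largersection}

\begin{lemma}\label{outerlemma}
There exists $K>0$, depending only on $\alpha$ and $M$, such that the following holds for all sufficiently large $T$. If $u$ is a solution on a trapezoid $D$, then, at every outer point of $D$,
$$|w(t,r)|\le Kr^{\alpha/2},\qquad|q_\pm(t,r)|\le Cn(t\pm r).$$
\end{lemma}

\begin{proof}
Until $K$ is fixed, the constants $C$ are independent of $K$. Let $(t,r)\in D$ be an outer point, and assume that
\begin{equation}\label{boot}
|w(s,\rho)|\le K\rho^{\alpha/2}\qquad\text{at all outer points }(s,\rho)\in D\text{ with }\rho<r .
\end{equation}
Choose a sign, and let $s=t\pm r$. The characteristic $\rho\mapsto(s\mp\rho,\rho)$ through $(t,r)$ enters the outer region at a point $(t_*,r_*)\in D$, where
$$|s-t_*|=r_*=\tfrac12\jb{t_*}.$$
By \eqref{slow}, $n(t_*)\approx n(s)$ and $r_*\ge\frac13\jb s$. The point $(t_*,r_*)$ is both inner and outer, so Lemma \ref{innerlemma} and \eqref{wouter} give $|q_\pm(t_*,r_*)|\le Cn(s)$. Integrating \eqref{qeqn} from $r_*$ to $r$, and using \eqref{boot}, we find
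\begin{equation}\label{qboot}
|q_\pm(t,r)|\le Cn(s)+K^5\int_{r_*}^\infty\rho^{\frac{5\alpha}2-4}\,d\rho\le Cn(t\pm r)+CK^5\jb{t\pm r}^{-\gamma}.
\end{equation}
The same argument applies to every outer point $(t,\rho)$ with $\rho\le r$. Hence, if $K^5T^{2\alpha-2}\le1$, then \eqref{nbound} gives
$$|q_\pm(t,\rho)|\le C\jb{t\pm\rho}^{\frac\alpha2-1},\qquad r_1:=\tfrac12\jb t\le\rho\le r .$$
By Lemma \ref{innerlemma} and \eqref{wfacts}, $|w(t,r_1)|\le C\sqrt{\lambda(t)}\le Cr^{\alpha/2}$. Since $\partial_rw=\frac12(q_++q_-)$ and $|t\pm\rho|\le3r$, we conclude that
\begin{equation}\label{improved}
|w(t,r)|\le Cr^{\alpha/2}+C\int_{-3r}^{3r}|x|^{\frac\alpha2-1}\,dx\le C_*r^{\alpha/2},
\end{equation}
where $C_*$ depends only on $\alpha$ and $M$.

Now fix $K=2C_*$, and take $T$ so large that $K^5T^{2\alpha-2}\le1$ and Lemma \ref{innerlemma} holds. The set of outer points of $D$ at which $|w|\ge Kr^{\alpha/2}$ is compact. If it were nonempty, a point of it with the least $r$ would satisfy \eqref{boot}, contradicting \eqref{improved}. This proves the bound on $w$. It follows that \eqref{boot}, and hence \eqref{qboot}, holds at every outer point of $D$. This proves the bound on $q_\pm$.
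\end{proof}

From now on, $T$ is fixed so that Lemmas \ref{innerlemma} and \ref{outerlemma} hold.

\section{Constructing the Exact Solution}

\subsection{Global existence}\label{existsection}

\begin{lemma}\label{existlemma}
Equation \eqref{inteq} has a unique continuous solution $u$ on $\R\times[0,\infty)$. It defines a smooth solution of \eqref{slw} on $\R^{1+3}$ with $u(t,0)=\lambda(t)^{-1/2}$, and
\begin{equation}\label{pglobal}
|p_\pm(t,r)|\le Cn(t\pm r),\qquad t\in\R,\quad r\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix a triangle $\Delta=\Delta(0,k)$, $k\in\mathbb N$. For $N>0$, let $f_N(x)=(\max\{-N,\min\{x,N\}\})^5$. This function has Lipschitz constant $L=5N^4$. Equip $C(\Delta)$ with the norm $\|h\|=\max_\Delta e^{-Lr^2}|h|$. The section of $\Delta(t,r)$ at radius $\rho$ has length at most $2r$, so \eqref{sdef} gives
$$|Sh(t,r)|\le\|h\|\int_0^r\rho\,e^{L\rho^2}d\rho\le\frac{e^{Lr^2}}{2L}\|h\| .$$
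Thus $u\mapsto u_0-S(f_N(u))$ is a contraction of $C(\Delta)$, and it has a unique fixed point $u_N$. Any two solutions of \eqref{inteq} on $\Delta$ are fixed points of this map for large $N$, and so they coincide.

By Lemmas \ref{innerlemma} and \ref{outerlemma}, there is a number $B$, depending on $\Delta$ but not on $R$, such that every solution on a trapezoid $\Delta\cap\{r\le R\}$ satisfies $|u|\le B$. Take $N>\max\{B,\max_\Delta u_0\}$. Suppose that $|u_N|$ takes the value $N$, and let $R$ be the least radius at which it does so. Then $R>0$, since $u_N=u_0$ on the axis. On $\Delta\cap\{r\le R\}$ we have $|u_N|\le N$, so $u_N$ solves \eqref{inteq} there. Hence $|u_N|\le B<N$ there, which is a contradiction. Therefore $|u_N|<N$ on $\Delta$, and $u_N$ solves \eqref{inteq} on $\Delta$.

By uniqueness, the solutions on the triangles $\Delta(0,k)$ fit together into a solution on $\R\times[0,\infty)$. By Lemma \ref{smoothlemma}, it is smooth and solves \eqref{slw} with the stated values on the axis. At inner points, \eqref{pglobal} follows from Lemma \ref{innerlemma} and \eqref{slow}. At outer points, it follows from Lemma \ref{outerlemma} and \eqref{wouter}.
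\end{proof}

\subsection{The radiation}\label{radsection}

\begin{lemma}\label{radlemma}
The limit
\begin{equation}\label{gdef}
G(s)=\lim_{r\to\infty}q_-(s+r,r)
\end{equation}
exists for every $s\in\R$. The function $G$ is smooth, $|G(s)|\le Cn(s)$, and
\begin{equation}\label{gconv}
|p_-(t,r)-G(t-r)|\le Cr^{-\gamma}\qquad\text{at outer points.}
\end{equation}
\end{lemma}

\begin{proof}
The outgoing ray from an outer point $(t,r)$ stays in the outer region. There, \eqref{qeqn} and Lemma \ref{outerlemma} give $|(\partial_r+\partial_t)q_-|\le Cr^{-\gamma-1}$. Hence the limit exists, and $|q_-(t,r)-G(t-r)|\le Cr^{-\gamma}$. Together with \eqref{wouter}, this gives \eqref{gconv}. The bound on $G$ is inherited from the bound on $q_-$ in Lemma \ref{outerlemma}.

To prove smoothness, let $X=\partial_r-\partial_t$, so that $q_-=Xw$. Fix a compact interval $J$, and let $\Omega=\{(t,r):t-r\in J,\ r\ge\max_{s\in J}\jb s\}$. All points of $\Omega$ are outer. By \eqref{qeqn},
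$$(\partial_r+\partial_t)X^{k+1}w=-X^k(w^5r^{-4}),\qquad k\ge0 .$$
If $X^jw$ is bounded on $\Omega$ for $1\le j\le k$, then the right-hand side is $O(r^{-\gamma-1})$ on $\Omega$, because $|w|\le Kr^{\alpha/2}$. In that case $X^{k+1}w$ is bounded on $\Omega$, and it converges along outgoing rays, uniformly for $t-r\in J$. By induction, this holds for every $k$. The $k$th derivative of the function $s\mapsto q_-(\frac{\eta+s}2,\frac{\eta-s}2)$ is $(-\frac12)^kX^{k+1}w$, evaluated at the same point. So, as $\eta\to\infty$, this function converges to $G$ and all its derivatives converge uniformly on $J$. Hence $G$ is smooth.
\end{proof}

We define
$$v_{rad}(t,r)=\frac1{2r}\int_{t-r}^{t+r}G(s)\,ds=\frac12\int_{-1}^1G(t+r\sigma)\,d\sigma .$$
This function is smooth and even in $r$, and
\begin{equation}\label{dvrad}
(\partial_r\pm\partial_t)(rv_{rad})=G(t\pm r).
\end{equation}
In particular, $v_{rad}$ solves \eqref{free}. Since $G\in L^2(\R)$, it tends to zero as $r\to\infty$.

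\subsection{Decomposition of the solution as in Theorems \ref{pillaithm} and \ref{mainthm}}\label{decompsection}

For $f\in C^1([0,\infty))$, we have $\int_0^R(\partial_r(rf))^2dr=\int_0^R(\partial_rf)^2r^2dr+Rf(R)^2$. Dropping the last term and letting $R\to\infty$, we get
\begin{equation}\label{enineq}
E(f,g)\le\frac14\sum_\pm\int_0^\infty\left(\partial_r(rf)\pm rg\right)^2dr .
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We first check that the energies are finite. By \eqref{dvrad} and \eqref{enineq},
$$E(v_{rad},\partial_tv_{rad})\le\frac14\int_\R G(s)^2\,ds<\infty .$$
For $t$ in a bounded interval $I$, Lemma \ref{outerlemma}, \eqref{nbound}, and the smoothness of $u$ give
$$|u(t,r)|+|q_\pm(t,r)|\le C_I(1+r)^{\frac\alpha2-1},$$
where $C_I$ may depend on $I$ and $\lambda$. Since $\alpha<1$, $u$ is bounded in $L^6(\R^3)\cap L^{10}(\R^3)$ for $t\in I$. By dominated convergence, $t\mapsto q_\pm(t,\cdot)$ is continuous with values in $L^2(dr)$. Applying \eqref{enineq} to $(u,\partial_tu)$ and to its increments in time, we see that $(u,\partial_tu)\in C(\R;\dot H^1\times L^2)$. Thus $u$ is a finite energy solution.

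Now let $t\ge T_0$, so that $\jb t=t$ and $\lambda(t)$ has its original value. Let $u_e=u-Q_{\lambda(t)}-v_{rad}$. Since $Q_{\lambda(t)}+u_e=u-v_{rad}$, \eqref{pqdef} and \eqref{dvrad} give
$$\partial_r(ru_e)\pm r\,\partial_t(Q_{\lambda(t)}+u_e)=p_\pm(t,r)-G(t\pm r).$$
We claim that
\begin{equation}\label{final}
|p_\pm(t,r)-G(t\pm r)|\le Cn(t+r),\qquad r\ge0 .
\end{equation}
By \eqref{pglobal} and Lemma \ref{radlemma}, the left-hand side is at most $Cn(t\pm r)$. This proves \eqref{final} for the upper sign. It also proves it for the lower sign when $r\le\frac t2$, because then $n(t-r)\approx n(t)\approx n(t+r)$ by \eqref{slow}. For the lower sign and $r\ge\frac t2$, \eqref{final} follows from \eqref{gconv}, since $r^{-\gamma}\le Cn(t+r)$ by \eqref{wouter}.

Inserting \eqref{final} into \eqref{enineq}, we obtain
$$E\left(u_e,\partial_t(Q_{\lambda(t)}+u_e)\right)\le C\int_t^\infty n(s)^2\,ds\le C\left(\int_t^\infty\frac{\lambda(s)}{s^2}\,ds+t^{1-2\gamma}\right).$$
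Since $1-2\gamma=-5(1-\alpha)$, this is \eqref{mainest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pillaithm}]
Let $\lambda\in\Lambda$. In this proof, constants may depend on $\lambda$. By \eqref{small}, $C_l<\frac1{588}$ and $C_u<\frac4{163}$. Hence \eqref{symb} gives $|\lambda'(t)|\le\frac{\lambda(t)}{2t}$, and
$$\left(\frac st\right)^{-1/2}\le\frac{\lambda(s)}{\lambda(t)}\le\left(\frac st\right)^{1/2},\qquad s\ge t\ge T_\lambda .$$
So \eqref{hyp} holds with $\alpha=\frac12$ and $M=\max\{1,\lambda(T_\lambda)\}$, and Theorem \ref{mainthm} applies. The same inequalities give
$$\int_t^\infty\frac{\lambda(s)}{s^2}\,ds\le\frac{2\lambda(t)}t,\qquad t^{-5/2}\le t^{-3/2}\le\frac{C\lambda(t)}t .$$
Therefore, by \eqref{mainest}, for $t\ge T_0$,
\[
E\left(u_e,\partial_t(Q_{\lambda(t)}+u_e)\right)\le\frac{C\lambda(t)}t\le\frac Ct\Big(\sup_{x\in[T_\lambda,t]}\sqrt{\lambda(x)}\Big)^2 .\qedhere
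\]
\end{proof}

\end{document}
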